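# One cycle suffices: a short proof of PSPACE-completeness for block-parallel Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that the basic questions about Boolean networks under block-parallel schedules are PSPACE-complete: images, preimages, fixed points, limit cycles, reachability, subdynamics and constancy. Their proof uses a series of separately analysed constructions. We derive all these results from one two-line rule. The rule has exactly one cycle, of length $\ell$ if a given machine rejects and $\ell+1$ if it accepts, where $\ell$ is the number of substeps of the schedule. A separate short argument shows that recognising the identity is also PSPACE-complete, which answers their open problem.

## 1. The theorem and what is new

Let $\mathbb B=\{0,1\}$. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

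A *network* is a map $f:\mathbb B^N\to\mathbb B^N$ whose coordinates $f_i$ are given by Boolean circuits. A *block-parallel schedule* is a partition of the $N$ coordinates into nonempty ordered lists. Let $\ell$ be the least common multiple of their lengths. At *substep* $t=0,\dots,\ell-1$, each list $(i_0,\dots,i_{r-1})$ selects its entry $i_{t\bmod r}$, and all selected coordinates $x_i$ are simultaneously replaced by $f_i(x)$. The *dynamics* $F:\mathbb B^N\to\mathbb B^N$ performs these $\ell$ substeps in order.

The following statement collects Theorems 6, 8, 9, 10, 11 and 18 of [1], numbered as in the arXiv version. These are all the PSPACE-completeness results on block-parallel networks in that paper.

**Theorem 1 (Perrot, Sené and Tapin).** *Given a network, a block-parallel schedule and the further input shown, each question below is PSPACE-complete under polynomial-time many-one reductions.*

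| Problem | Further input | Question |
|---|---|---|
| Step-Bit | $x,j$ | Is $F(x)_j=1$? |
| Step | $x,y$ | Is $F(x)=y$? |
| Fixed-Point-Verif | $x$ | Is $F(x)=x$? |
| Reachability | $x,y$ | Is $F^t(x)=y$ for some $t\ge0$? |
| Fixed-Point | none | Has $F$ a fixed point? |
| Limit-Cycle-$k$, for any fixed $k\ge1$ | none | Has $F^k$ a fixed point? |
| Limit-Cycle | $k\ge 1$ in binary | Has $F^k$ a fixed point? |
| Preimage | $y$ | Is $y$ in the image of $F$? |
| Constant | none | Is $F$ constant? |
| Subdynamics-$G$ | none | Does the digraph with arcs $x\to F(x)$ contain a copy of $G$? |

*Here $G$ is any fixed nonempty finite digraph with all out-degrees equal to one, loops allowed. The limit-cycle problems remain PSPACE-complete if one asks for a cycle of length exactly $k$.*

**The previous proof.** The only proof we know is that of [1]; see also the long version [2]. It obtains exponentially many substeps by adding padding lists of prime lengths, using the prime number theorem. It then combines a counter, an iterated circuit and a bit that records acceptance.

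The recurring difficulty is that these registers may start with arbitrary contents. It is handled by five different sets of update rules, for images, preimages, fixed points, limit cycles and constancy. Subdynamics requires a further graph construction with two cases. Reachability is reduced from a theorem on reaction systems.

**What is new.** We store the answer in the *length of a cycle*, and make that cycle the only one.

- No recording bit is needed, and Lemma 3 deals with arbitrary initial contents once and for all.
- One network, given by rule (2), proves the first eight rows of the table. Constant follows by redirecting one arc. Subdynamics follows by adding a register that does not affect the rule, with no cases on $G$.
- The proof starts from the definition of PSPACE. It uses neither the prime number theorem nor any earlier completeness result. Its only outside ingredient is the textbook fact that a polynomial-time computation can be converted into a circuit in polynomial time.

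The whole proof is Section 2. Section 3 proves a new result: deciding whether $F$ is the identity is PSPACE-complete. This is Open problem 14 of [1] and is still open in [2]. The previous lower bounds were coNP-hardness and ModP-hardness.

**Borrowed ideas.** Padding the schedule and running a counter beside the simulation come from [1]. Restarting a machine with a timer is a familiar device in the study of finite dynamical systems; see for example [3]. The integral in Lemma 2 is the classical argument of Gelfond and Schnirelman, and of Nair [4].

## 2. Proof of Theorem 1

### Membership in PSPACE

The number of substeps is at most the product of the list lengths, hence at most $2^N$. So $F(x)$ can be computed in polynomial space by running through the substeps. Each question is then decided by enumerating configurations (or $|V(G)|$-tuples of them) and applying $F$ at most $2^N$ or $k$ times.

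### Setup for hardness

Fix a language $L\in\mathsf{PSPACE}$ and an input $w$, and put $b=[w\in L]$. Since PSPACE is closed under complement, a reduction may produce a positive instance either exactly when $b=1$ or exactly when $b=0$.

Take a deterministic polynomial-space machine deciding $L$. We may assume that it clears its tape and rewinds its head before accepting, and that its configuration does not change once it has halted. Encode its configurations on $n=\mathrm{poly}(|w|)$ bits. From $w$ we compute in polynomial time the initial configuration $c_0$, the accepting configuration $a$, and a circuit $\delta:\mathbb B^n\to\mathbb B^n$ for one move, defined arbitrarily on invalid encodings. The run repeats no configuration before halting, so

$$
\begin{aligned}
b=1&\implies \delta^t(c_0)=a\ \text{ for all } t\ge 2^n,\\
b=0&\implies \delta^t(c_0)\ne a\ \text{ for all } t\ge0.
\end{aligned}
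\tag{1}
$$

Schedules enter the hardness proof only through the next lemma.

**Lemma 2.** *Given $T\ge1$ in binary, one can compute in polynomial time an integer $\ell>T$ with the following property. From any circuit $h:\mathbb B^q\to\mathbb B^q$ one can build, in time polynomial in $\log T$ and the size of $h$, a network and a schedule whose dynamics is*

$$F(x,p)=(h^\ell(x),0).$$

*Proof.* Let $m$ be the number of bits of $T$, and let $\ell=\operatorname{lcm}(1,\dots,2m+1)$. The polynomial $s^m(1-s)^m$ has integer coefficients and degree $2m$, so $\ell\int_0^1s^m(1-s)^m\,ds$ is a positive integer. The integrand is at most $4^{-m}$, so $\ell\ge4^m>T$.

Put each coordinate of $x$ in a list of its own, with local function $h_i(x)$. Add lists of lengths $1,\dots,2m+1$ made of new coordinates $p$, with local function $0$. There are $\ell$ substeps, each applies $h$ to $x$, and every coordinate of $p$ is updated at least once. ∎

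We identify $x$ with $(x,0)$. Then $F$ extends $h^\ell$ and has the same image and the same cycles, so we can ignore $p$.

### The rule

Take $\ell>2^n$ from Lemma 2. For problems involving $k$ or $G$, take it also larger than $k$ or $|V(G)|$. Let $c\in\mathbb B^n$, and let $t\ge 0$ be a counter with as many bits as $\ell$. Define

$$
h(t,c)=
\begin{cases}
(t+1,\ \delta(c))&\text{if } t+1<\ell+[c=a],\\
(0,\ c_0)&\text{otherwise.}
\end{cases}
\tag{2}
$$

We call the second case a *restart*. In words: restart the machine every $\ell$ moves, but wait one more move if it has accepted. A circuit for $h$ can be built in polynomial time. Write $z_t=(t,\delta^t(c_0))$.

**Lemma 3.** *Every orbit of $h$ reaches $z_0$ within $\ell+1$ moves. The only cycle of $h$ is*

$$z_0\to z_1\to\dots\to z_{\ell+b-1}\to z_0,$$

*of length $\ell+b$.*

*Proof.* The first case of (2) increases $t$ and requires $t<\ell$, so it cannot apply $\ell+1$ times in a row. Thus every orbit reaches $z_0$ within $\ell+1$ moves, and every cycle contains $z_0$.

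From $z_0$ the orbit runs to $z_{\ell-1}$, whose second component equals $a$ exactly when $b=1$, by (1). It continues $z_{\ell-1}\to z_0$ if $b=0$, and $z_{\ell-1}\to z_\ell\to z_0$ if $b=1$. ∎

Realise $F=h^\ell$ by Lemma 2. A periodic point of $F$ is periodic for $h$, so it lies on this cycle. On a cycle of length $\ell+1$, going $\ell$ places forward is going one place back. Therefore:

> **(A)** If $b=0$, then $F(z_0)=z_0$.
>
> **(B)** If $b=1$, then $F(z_0)=(\ell,a)$, and $F$ has exactly one cycle, of length $\ell+1$.

### Reading off the theorem

**Step-Bit, Step, Fixed-Point-Verif, Reachability.** By (A) and (B), each of the following is equivalent to $b=1$:

- the leading counter bit of $F(z_0)$ is $1$;
- $F(z_0)=(\ell,a)$;
- $F(z_0)\ne z_0$;
- $(\ell,a)$ is reachable from $z_0$ under $F$.

**Fixed-Point, Limit-Cycle-$k$, Limit-Cycle.** Since $1\le k<\ell$, (A) and (B) show that $F^k$ has a fixed point exactly when $b=0$. Fixed-Point is the case $k=1$.

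**Preimage.** Let $y=(\ell-1,a)$. By (1), $y$ lies on the cycle of $h$ exactly when $b=1$. If $y$ is on the cycle, it has a preimage under $F$. Conversely, suppose $h^\ell(x)=y$. One of these $\ell$ moves is a restart, since otherwise the final counter would be at least $\ell$. So $y$ is on the cycle.

**Constant.** Let $h'$ agree with $h$, except that $h'(y)=y$. Apply Lemma 2 with $T=2\ell$ to realise a power $(h')^{\ell'}$ with $\ell'>2\ell$.

If $b=1$, every orbit of $h$ reaches $y$ within $(\ell+1)+(\ell-1)$ moves. Under $h'$ it stops there, so this power is constant. If $b=0$, then $y$ is fixed and $z_0$ never reaches $y$, so this power is not constant.

**Subdynamics-$G$.** Name the vertices of $G$ by distinct strings in $\mathbb B^d$. Let $g:\mathbb B^d\to\mathbb B^d$ send each vertex to its successor and fix all other strings. Add to (2) a register $v\in\mathbb B^d$ that becomes $g(v)$ at each restart and is otherwise unchanged. Realise the $\ell$-th power $\widehat F$ of this map by Lemma 2.

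If $b=0$, the first $\ell$ moves from $z_0$ contain exactly one restart. So $\widehat F(z_0,v)=(z_0,g(v))$, which exhibits a copy of $G$.

If $b=1$, then $\widehat F$ acts as $F$ on $(t,c)$, so by (B) all its cycle lengths are multiples of $\ell+1$. But $G$ has a cycle of length at most $|V(G)|<\ell$, so there is no copy of $G$.

Taking $G$ to be a directed $k$-cycle gives the claim about cycles of length exactly $k$. This completes the proof of Theorem 1. ∎

In particular, computing $F(x)$ takes polynomial space and is PSPACE-hard under Turing reductions, which is Corollary 7 of [1].

## 3. Recognising the identity

This section is not needed for Theorem 1.

**Theorem 4.** *Deciding whether the dynamics $F$ of a block-parallel network is the identity is PSPACE-complete, even when $F$ is promised to be bijective.*

Restarts destroy information, so rule (2) cannot be used here. Instead we write $b$ as an exponentially long product in a finite group. This technique is due to Cai and Furst [5], building on Barrington [6]. We derive what we need from the matrix identity of Ben-Or and Cleve [7] and Savitch's midpoint recursion [8].

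The obstacle noted in [1] is that every initial configuration must be considered. It disappears here because starting at the wrong counter value only conjugates the product.

*Proof.* For membership, test $F(x)=x$ for every $x$. For hardness, keep $\delta,c_0,a,b$ as in (1).

**Two matrix identities.** Work with $3\times3$ matrices over $\mathbb F_2$. For $\{i,j,k\}=\{1,2,3\}$ put $E_{ij}(\alpha)=I+\alpha e_{ij}$, where $e_{ij}$ is the matrix unit. Then

$$
E_{ij}(\alpha)E_{ij}(\beta)=E_{ij}(\alpha+\beta),
\qquad
\bigl(E_{ik}(\alpha)E_{kj}(\beta)\bigr)^2=E_{ij}(\alpha\beta).
\tag{3}
$$

The first holds because $e_{ij}^2=0$, and it shows that these matrices are invertible. For the second, the product in parentheses is $I+M$ with $M=\alpha e_{ik}+\beta e_{kj}+\alpha\beta e_{ij}$, and $(I+M)^2=I+M^2=I+\alpha\beta e_{ij}$.

**A word whose product encodes $b$.** For $c,d\in\mathbb B^n$ let $\chi_r(c,d)=[\delta^{2^r}(c)=d]$. Then $\chi_n(c_0,a)=b$ by (1). Also

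$$
\chi_{r+1}(c,d)=\sum_{z\in\mathbb B^n}\chi_r(c,z)\,\chi_r(z,d),
\tag{4}
$$

since only $z=\delta^{2^r}(c)$ can contribute.

We define words whose letters are matrices. Let $W_0^{ij}(c,d)$ be the single letter $E_{ij}(\chi_0(c,d))$. Let $W_{r+1}^{ij}(c,d)$ be the concatenation, over $z\in\mathbb B^n$ in lexicographic order, of

$$
W_r^{ik}(c,z)\ W_r^{kj}(z,d)\ W_r^{ik}(c,z)\ W_r^{kj}(z,d).
$$

By induction, using (3) and (4), the word $W_r^{ij}(c,d)$ has length $2^{r(n+2)}$ and product $E_{ij}(\chi_r(c,d))$.

Write $W_n^{12}(c_0,a)=A_0A_1\cdots A_{T-1}$, where $T=2^{n(n+2)}$. Its product is $E_{12}(b)$.

The letter $A_t$ is computable from $t$ in polynomial time. Write $t$ with $n(n+2)$ bits. The first $n$ bits select $z$, the next two select one of the four subwords, and the remaining bits give a position in that subword. After $n$ such descents, one evaluation of $\delta$ gives the letter.

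**The network.** Take $\ell>T$ from Lemma 2, and put $A_t=I$ for $T\le t<\ell$. For a counter $t$ with as many bits as $\ell$ and a row vector $u\in\mathbb F_2^3$, define the polynomial-time bijection

$$
\pi(t,u)=
\begin{cases}
\bigl((t+1)\bmod\ell,\ uA_t\bigr)&\text{if }t<\ell,\\
(t,\ u)&\text{otherwise.}
\end{cases}
$$

Use the construction of Lemma 2, but let each padding coordinate keep its value when updated. The dynamics is then the bijection $F=\pi^\ell\times\mathrm{id}$.

Points with $t\ge\ell$ are fixed. For $t<\ell$, put $Q_t=A_0\cdots A_{t-1}$, with $Q_0=I$. Then

$$
\pi^\ell(t,u)=(t,\ uA_t\cdots A_{\ell-1}A_0\cdots A_{t-1})
=\bigl(t,\ u\,Q_t^{-1}E_{12}(b)\,Q_t\bigr).
$$

Hence $F$ is the identity exactly when $E_{12}(b)=I$, that is, exactly when $b=0$. ∎

## 4. The exception: bijectivity

For completeness we include the contrasting result [1, Theorem 13], that deciding whether $F$ is bijective is coNP-complete. We claim no novelty here; the upper bound is the argument of [1].

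A composition of self-maps of a finite set is bijective exactly when every factor is. So non-bijectivity has a certificate checkable in polynomial time: a substep number in binary, and two distinct configurations with the same image under that substep.

For hardness, let $\varphi$ be a Boolean formula. Use singleton lists and the network $(x,z)\mapsto(x,\ z\wedge\neg\varphi(x))$, where $z$ is one bit. This map is bijective exactly when $\varphi$ is unsatisfiable.
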